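\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\rind}{r_{\mathrm{ind}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}

\begin{document}
\title{\textbf{A Short Deterministic Proof of the\\
Kohayakawa--Pr\"omel--R\"odl Conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The induced Ramsey number $\rind(G,H)$ is the least order of a graph in which
every red/blue edge-coloring produces a red induced $G$ or a blue induced $H$.
Kohayakawa, Pr\"omel, and R\"odl conjectured that it is bounded by a polynomial
in $|V(H)|$ when $G$ is fixed. Zhong, Kashima, and Mao proved this with the
bound $7t^{60k^2}$, where $k=|V(G)|\ge2$ and $t=|V(H)|\ge2$. We give a short,
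self-contained proof that $\rind(G,H)\le(4k^2t)^{16k}\le t^{40k^2}$. The host
graph is explicit, and both properties required of it come from one estimate
for a Hadamard matrix.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $[r]=\{1,\dots,r\}$. For a graph $R$, we write
$N_R(v)$ for the neighborhood of a vertex $v$, $R[U]$ for the subgraph induced
by a set $U$, and $e_R(U)$ for the number of edges of $R[U]$. The number of
homomorphisms from $G$ to $R$, injective or not, is $\hom(G,R)$. Thus
$\hom(K_r,R)$ counts the ordered $r$-cliques of $R$.

Ramsey's theorem finds a red $G$ or a blue $H$ in any red/blue edge-coloring of
a large complete graph. In the induced version we may choose the host graph, but
the copy must be an induced subgraph of it. Write
$\Gamma\xrightarrow{\mathrm{ind}}(G,H)$ if, however the edges of $\Gamma$ are
colored, some induced copy of $G$ has only red edges or some induced copy of $H$
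has only blue edges. Such hosts exist by the work of Deuber~\cite{Deuber},
Erd\H{o}s, Hajnal, and P\'osa~\cite{EHP}, and R\"odl~\cite{Rodl}. The least order
of one is the \emph{induced Ramsey number} $\rind(G,H)$.

For $G=H$, Erd\H{o}s conjectured an exponential upper bound. After progress
in~\cite{KPR,FS,CFS}, this was proved by Arag\~ao, Campos, Dahia, Filipe, and
Marciano~\cite{ACDFM}. Our subject is the corresponding off-diagonal conjecture
of Kohayakawa, Pr\"omel, and R\"odl.

\begin{conjecture}[\cite{KPR}]\label{conj}
Every graph $G$ has a constant $f(G)$ such that $\rind(G,H)\le t^{f(G)}$ for
all graphs $H$ on $t$ vertices.
\end{conjecture}

Let $G$ and $H$ have $k$ and $t$ vertices. For $k\le t$ and $\chi(H)\ge2$, the
bound $t^{O(k\log\chi(H))}$ was obtained in~\cite{KPR} by placing random
blow-ups of $H$ on the lines of a projective plane, a type of construction
already used by Brown and R\"odl~\cite{BR}. With the same host, Zhong, Kashima,
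and Mao~\cite{ZKM} proved Conjecture~\ref{conj} in the form
$\rind(G,H)\le7t^{60k^2}$ for all $k,t\ge2$. Independently, Andrades, Campos,
Filipe, and Kats~\cite{ACFK} proved the bound $t^{O(k^2)}$ using hypergraph
containers, and asked whether $t^{O(k)}$ is possible. Nenadov~\cite{Nenadov}
answered this with the bound $(2t/k)^{O(k)}$ for $k\le t$, by a recursive random
construction analyzed with dependent random choice and the Sauer--Shelah
inequality. See also the announcement of Yang~\cite[Section~5.1]{Yang}.

We give a simpler proof of the theorem of~\cite{ZKM}, in the following stronger
form.

\begin{theorem}\label{thm:main}
If $G$ has $k\ge2$ vertices and $H$ has $t\ge2$ vertices, then
\[
 \rind(G,H)\le(4k^2t)^{16k}\le t^{40k^2}.
\]
\end{theorem}

For $k\le t$ the first bound is at most $t^{80k}$, so the proof also recovers
the linear exponent asked for in~\cite{ACFK}. It does not recover Nenadov's
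sharper bound near the diagonal.

We keep the outline of~\cite{ZKM}: if there is no blue induced $H$, then the red
graph is locally dense, so it has many cliques, and these force a red induced
$G$. Two changes shorten the argument. First, the blow-up on each line is
defined by a determinant instead of at random. One orthogonality estimate
(Lemma~\ref{lem:det}) then replaces the Chernoff and McDiarmid inequalities and
the union bounds over vertex sets. Second, we make the host sparse, a device
familiar from~\cite{FS,CFS}. All nonedges of $G$ can then be handled in a single
sum, with no cut norm and no telescoping count of induced copies.

\section{Deterministic counting lemmas}\label{sec:counting}

We bound the number of red cliques from above and from below. Call an ordered
pair $(x,y)$ of vertices of $\Gamma$ \emph{close} if $x=y$ or $xy\in E(\Gamma)$,
and let $c_\Gamma(S,T)$ be the number of close pairs in $S\times T$.

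The upper bound starts from the standard step, used also in
\cite[Lemma~2.2]{ZKM}, of fixing all vertices of $G$ except the ends of one
nonedge. In a similar spirit, Dragani\'c and Sudakov~\cite{DS} find non-induced
subgraphs from a clique count alone.

\begin{lemma}\label{lem:upper}
Let $G$ be a graph on $k\ge2$ vertices, let $q>0$, and let $\Gamma$ be a graph
on a set $V$ of $N$ vertices such that
\begin{equation}\label{eq:sparse}
 c_\Gamma(S,T)\le\frac{|S||T|}{k^2}+\frac q2\bigl(|S|+|T|\bigr)
 \qquad\text{for all }S,T\subseteq V.
\end{equation}
Let $R$ be a spanning subgraph of $\Gamma$. If no induced copy of $G$ in
$\Gamma$ has all its edges in $R$, then $\hom(K_{2k},R)\le(k^2qN)^k$.
\end{lemma}

\begin{proof}
For $U\subseteq V$ and $a\in V(G)$, put $h(U)=\hom(G,R[U])$ and
$h_a(U)=\hom(G-a,R[U])$. Every homomorphism $G\to R[U]$ sends some nonedge of
$G$ to a close pair, since otherwise it would be an induced embedding into
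$\Gamma$ with all its edges in $R$.

Fix a nonedge $ab$. Given a homomorphism $G-a-b\to R[U]$, let $S$ and $T$ be the
sets of possible images in $U$ of $a$ and of $b$. As $ab$ is a nonedge, the
extensions to $G$ correspond exactly to the pairs in $S\times T$. Summed over all
homomorphisms $G-a-b\to R[U]$, the numbers $|S||T|$, $|S|$ and $|T|$ give
$h(U)$, $h_b(U)$ and $h_a(U)$, respectively. Hence \eqref{eq:sparse} yields
\[
 h(U)\le\sum_{\text{nonedges }ab}
 \Bigl(\frac{h(U)}{k^2}+\frac q2\bigl(h_a(U)+h_b(U)\bigr)\Bigr)
 \le\frac{h(U)}2+\frac{kq}2\sum_{a}h_a(U).
\]
Thus $h(U)\le kq\sum_a h_a(U)$ for every $U\subseteq V$.

For $v\in U$, any homomorphism $G-a\to R[U\cap N_R(v)]$ extends to a
homomorphism $G\to R[U]$ by sending $a$ to $v$. So
$\sum_{v\in U}h_a(U\cap N_R(v))\le h(U)$ for each $a$, and
\begin{equation}\label{eq:step}
 \sum_{v\in U}h\bigl(U\cap N_R(v)\bigr)
 \le kq\sum_a\sum_{v\in U}h_a\bigl(U\cap N_R(v)\bigr)\le k^2q\,h(U).
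\end{equation}
Applying \eqref{eq:step} $k$ times, starting from $h(V)\le N^k$, gives
\[
 \sum_{(v_1,\dots,v_k)}h\bigl(N_R(v_1)\cap\dots\cap N_R(v_k)\bigr)
 \le(k^2q)^kN^k,
\]
where the sum is over the ordered $k$-cliques of $R$. The left side is at least
$\hom(K_{2k},R)$, because $h(U)\ge\hom(K_k,R[U])$ for every $U$.
\end{proof}

The lower bound is the usual greedy count, as in \cite[Lemma~2.3]{ZKM} and
\cite[Lemma~3.1]{ACFK}.

\begin{lemma}\label{lem:lower}
Let $r\ge1$ and $0<\rho<1$. If an $N$-vertex graph $R$ satisfies
$e_R(U)\ge\rho|U|^2$ whenever $|U|\ge\rho^{r-1}N$, then
$\hom(K_r,R)\ge\rho^{r(r+1)/2}N^r$.
\end{lemma}

\begin{proof}
For such a set $U$, the degrees in $R[U]$ add up to at least $2\rho|U|^2$, and
those below $\rho|U|$ contribute at most $\rho|U|^2$. So at least $\rho|U|$
vertices have degree at least $\rho|U|$ in $R[U]$. Start with $U=V(R)$, choose
such a vertex $v$, replace $U$ by $U\cap N_R(v)$, and repeat. Before step
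$j\le r$ we have $|U|\ge\rho^{j-1}N$, so there are at least $\rho^jN$ choices at
that step. The $r$ chosen vertices form an ordered clique.
\end{proof}

\section{The affine plane}\label{sec:plane}

Let $k,t\ge2$ and $V(H)=[t]$. Let $m$ and $\ell$ be the least powers of two with
$m\ge k^2$ and $\ell\ge t$, and set
\[
 n=m\ell,\qquad q=n^{8k},\qquad V=\F_q^2,\qquad N=|V|=q^2.
\]
Note that $8\le n<4k^2t$. The affine plane $V$ has $q(q+1)$ lines. Each point
lies on $q+1$ of them, and two distinct points lie on exactly one. For
$x,y\in V$, write $\det(x,y)=x_1y_2-x_2y_1$.

The estimate we need is a form of Lindsey's classical lemma on Hadamard
matrices.

\begin{lemma}\label{lem:det}
Let $C$ be an additive subgroup of $\F_q$ of index $d$, and let
$S,T\subseteq V$. The number of pairs $(x,y)\in S\times T$ with $\det(x,y)\in C$
is at most $|S||T|/d+q\sqrt{|S||T|}$.
\end{lemma}

\begin{proof}
The indicator function of $C$ is the average of the $d$ additive characters
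$\chi\colon\F_q\to\{\pm1\}$ that are trivial on $C$. The trivial character
contributes $|S||T|/d$ to the count. For any other $\chi$, consider the
$V\times V$ matrix $M(x,y)=\chi(\det(x,y))$. Its rows have Euclidean norm $q$.
They are orthogonal, because for $x\ne x'$ the map $y\mapsto\det(x-x',y)$ takes
all values equally often, so that $\sum_y\chi(\det(x-x',y))=0$. Hence $M/q$ is an
orthogonal matrix, and $|\mathbf 1_S^{\top}M\mathbf 1_T|\le q\sqrt{|S||T|}$.
\end{proof}

We now define the host. As $\F_q$ is a vector space over $\F_2$, it has additive
subgroups $A\subseteq B$ whose indices in $\F_q$ are $n$ and $m$, respectively.
Since $B$ consists of $\ell\ge t$ cosets of $A$, we can list the cosets of $A$ in
$\F_q$ as $A_1,\dots,A_n$ with $A_1,\dots,A_t\subseteq B$. On each line $L$ fix a
point $o_L$, and split $L$ into the (possibly empty) classes
\[
 L_i=\{x\in L:\det(o_L,x)\in A_i\},\qquad i\in[n].
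\]
Let $\Gamma$ be the graph on $V$ obtained by joining all of $L_i$ to all of
$L_j$, for every line $L$ and every $ij\in E(H)$. Two points lie on only one
line, so any choice of one point from each of $L_1,\dots,L_t$ induces a copy of
$H$ in $\Gamma$.

For $x,y\in L$, the vectors $x-o_L$ and $y-o_L$ are linearly dependent.
Expanding $\det(x-o_L,y-o_L)=0$ gives the identity on which the construction
rests:
\begin{equation}\label{eq:identity}
 \det(x,y)=\det(o_L,y)-\det(o_L,x)\qquad\text{for all }x,y\in L.
\end{equation}

\section{Properties of the host}\label{sec:host}

We apply Lemma~\ref{lem:det} twice: with $C=B$ to show that $\Gamma$ is sparse,
and with $C=A$ to show that a large set is split evenly on many lines.

\begin{lemma}\label{lem:sparse}
The graph $\Gamma$ satisfies \eqref{eq:sparse}.
\end{lemma}

\begin{proof}
Every close pair $(x,y)$ has $\det(x,y)\in B$. This is clear if $x=y$, and for an
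edge it follows from \eqref{eq:identity} and $A_1,\dots,A_t\subseteq B$. Now use
Lemma~\ref{lem:det}, together with $m\ge k^2$ and
$\sqrt{|S||T|}\le(|S|+|T|)/2$.
\end{proof}

The next proof applies the standard variance computation for lines
(see \cite[Lemma~3.1]{ZKM}) directly to the classes $L_i$. It ends with the
transversal count of \cite[Lemma~13]{KPR}.

\begin{lemma}\label{lem:dense}
Let $R$ be the red graph in a coloring of $\Gamma$ with no blue induced copy of
$H$. Then $e_R(U)\ge|U|^2/(8n^2)$ for every $U\subseteq V$ with $|U|\ge16n^2q$.
\end{lemma}

\begin{proof}
By \eqref{eq:identity}, points $x,y$ of a line lie in the same class if and only
if $\det(x,y)\in A$. A pair $(x,y)$ lies on one line if $x\ne y$, and on $q+1$
lines if $x=y$. So Lemma~\ref{lem:det} gives
\[
 \sum_{L}\sum_{i=1}^n|U\cap L_i|^2
 =\bigl|\{(x,y)\in U^2:\det(x,y)\in A\}\bigr|+q|U|
 \le\frac{|U|^2}n+2q|U|.
\]
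The $nq(q+1)$ numbers $|U\cap L_i|$ have sum $(q+1)|U|$, and hence mean
$\mu=|U|/(nq)$. Therefore
\[
 \sum_{L}\sum_{i=1}^n\bigl(|U\cap L_i|-\mu\bigr)^2
 \le\frac{|U|^2}n+2q|U|-nq(q+1)\mu^2\le2q|U|.
\]
The number of lines with $|U\cap L_i|<\mu/2$ for some $i$ is thus at most
$8q|U|/\mu^2=8n^2q^3/|U|\le q^2/2$. So at least $q^2/2$ lines $L$ satisfy
$|U\cap L_i|\ge\mu/2$ for all $i$.

On such a line, every transversal of $U\cap L_1,\dots,U\cap L_t$ induces $H$ and
so contains a red edge. A given edge lies in at most a $(2/\mu)^2$ fraction of
these transversals, so $U\cap L$ spans at least $\mu^2/4$ red edges. Different
lines share no edge, and hence $e_R(U)\ge q^2\mu^2/8=|U|^2/(8n^2)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma$ be the graph of Section~\ref{sec:plane}. Suppose that some coloring
of $\Gamma$, with red graph $R$, has neither a red induced $G$ nor a blue induced
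$H$. Put $\rho=n^{-3}$. Since $n\ge8$, we have $\rho\le1/(8n^2)$ and
$\rho^{2k-1}N=n^{2k+3}q\ge16n^2q$. By Lemma~\ref{lem:dense} we may apply
Lemma~\ref{lem:lower} with $r=2k$, and by Lemma~\ref{lem:sparse} we may apply
Lemma~\ref{lem:upper}. Together they give
\[
 \rho^{k(2k+1)}N^{2k}\le\hom(K_{2k},R)\le(k^2qN)^k.
\]
Taking $k$th roots and using $N=q^2$, $k^2<n$ and $k\ge2$, we obtain
\[
 q\le k^2n^{6k+3}<n^{6k+4}\le n^{8k}=q,
\]
a contradiction. Hence $\Gamma\xrightarrow{\mathrm{ind}}(G,H)$, and
$\rind(G,H)\le N=n^{16k}\le(4k^2t)^{16k}$. Finally, $2k\le2^k\le t^k$ gives
$4k^2t\le t^{2k+1}\le t^{5k/2}$, so $(4k^2t)^{16k}\le t^{40k^2}$.
\end{proof}

\end{document}
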